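\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\mathbf{e}}
\newcommand{\vk}{\varkappa}
\newcommand{\lcm}{\mathrm{lcm}}

\title[Taylor coefficients of certain infinite products]{A short proof of Chern's formula for the Taylor coefficients of certain infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11P55}

\begin{document}

\begin{abstract}
Let $g(n)$ be the $n$-th Taylor coefficient of
$$\prod_{j=1}^J (q^{r_j},q^{m_j-r_j};q^{m_j})_\infty^{\delta_j}.$$
Under an inequality on the parameters, Chern expressed $g(n)$ as a finite sum of Bessel functions with a bounded error. We give a short proof of this theorem. Cauchy's integral is closed up by one small circle around each fraction. The Bessel terms are the enclosed residues, and the error is the integral of a bounded function along paths of total length at most $1+2\pi$.
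\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

For $|q|<1$, write
$$(\alpha;q)_\infty:=\prod_{k\ge 0}(1-\alpha q^k)\quad\text{and}\quad(\alpha,\beta;q)_\infty:=(\alpha;q)_\infty(\beta;q)_\infty.$$

The coefficients of $1/(q;q)_\infty$ count partitions. Hardy and Ramanujan \cite{HR1918} created the circle method to estimate them, and Rademacher \cite{Rad1937} turned the estimate into a convergent series. Lehner \cite{Leh1941} then treated $1/(q,q^4;q^5)_\infty$, and Richmond and Szekeres \cite{RS1978} treated the product attached to the Rogers--Ramanujan continued fraction. The last two products belong to the family
\begin{equation}
G(q)=\sum_{n\ge 0}g(n)q^n:=\prod_{j=1}^J (q^{r_j},q^{m_j-r_j};q^{m_j})_\infty^{\delta_j},
\end{equation}
where $1\le r_j<m_j$ and $\delta_j\ne 0$ are integers. For this family, Chern \cite[Theorem 1.1]{Che2021} obtained the formula stated below as Theorem \ref{th:main}.

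Chern's proof dissects the circle at Farey mediants and sorts the arcs into congruence classes of two types. Each type is estimated through multiple series that count tuples of two-colored partitions. The main integrals are then extended to Hankel contours, whose tails must also be bounded. The same scheme appears in the recent work of He and Zhang \cite{HZ2025}.

One may instead show that a power of $q$ times $G$ is a modular function, compute its expansions at the cusps, and quote a general theorem, which then carries the analysis. For example, Banerjee, Bringmann, Heim and Kane \cite{BBHK2026} apply an exact formula of Rademacher--Zuckerman type to some of these products. In weight zero, such series converge because of cancellation in Kloosterman sums. General formulas with an error term are due to Lehner \cite{Leh1959}, \cite[Chapter IX]{Leh1964}, whose error in weight zero is bounded; see also Gun and Oesterl\'e \cite[\S3]{GO2012}.

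Our purpose is a direct proof with very little estimation. We integrate along $\Im\tau=N^{-2}$ and draw the circles $|k\tau-h|=1/N$, which are \emph{centered} at the fractions $h/k$. These circles cut out the major arcs, and they also close each major arc into a loop on whose remaining part the main term is bounded. The congruence classes, the partition majorants and the infinite contours all disappear. We need no Farey neighbors, modular subgroups or Kloosterman sum estimates. Beyond elementary complex analysis, we quote only Dirichlet's approximation theorem and the classical identities \eqref{eq:triple} and \eqref{eq:theta}, which are also the starting point of \cite{Che2021}.

Several ingredients are borrowed. Cutting a horizontal line along horocycles, and using boundedness on what is left, goes back to Lehner \cite{Leh1959}. Our major arcs are in fact chords of the circles of Ford \cite{For1938} as well. Reading the weight zero Bessel term as a residue comes from Rademacher's work on the modular invariant \cite{Rad1938}; see also \cite{Ces2023}. Lemma \ref{le:siegel} is the standard formalism of Siegel functions \cite[Chapter 2]{KL1981}. We use it to rederive Chern's transformation formula, with his choice of matrix. What we add is the choice of contour and the resulting short argument.

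\subsection{Notation and main result}

Put $\e(x):=e^{2\pi ix}$, $B(x):=x^2-x+\frac16$ and $L:=\lcm(m_1,\ldots,m_J)$. Implied constants depend only on the $m_j$, $r_j$ and $\delta_j$. A \emph{fraction} $h/k$ always has $k\ge1$ and $\gcd(h,k)=1$. We use the Dedekind sum and the modified Bessel function
$$s(d,c):=\sum_{p \bmod c}\Big(\!\!\Big(\frac{dp}{c}\Big)\!\!\Big)\Big(\!\!\Big(\frac{p}{c}\Big)\!\!\Big),\qquad I_{-1}(x):=\sum_{p\ge0}\frac{(x/2)^{2p+1}}{p!\,(p+1)!},$$
where $(\!(x)\!)$ is $0$ for $x\in\mathbb Z$ and $x-\lfloor x\rfloor-\frac12$ otherwise. Let $\Upsilon(0):=1$, and let $\Upsilon(x):=\min(x,1-x)$ for $0<x<1$.

For integers $h$ and $k\ge 1$, not necessarily coprime, set
$$d_j:=\gcd(m_j,k),\qquad \lambda_j:=\left\lceil\frac{r_jh}{d_j}\right\rceil,\qquad \lambda_j^*:=\lambda_j-\frac{r_jh}{d_j},$$
and
\begin{gather*}
\Omega:=12\sum_{j=1}^J\delta_jm_jB\Big(\frac{r_j}{m_j}\Big),\qquad \Delta(h,k):=-12\sum_{j=1}^J\delta_j\frac{d_j^2}{m_j}B(\lambda_j^*),\\
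\mu(h,k):=\min_{1\le j\le J}\Upsilon(\lambda_j^*)\frac{d_j^2}{m_j}.
\end{gather*}
For a fraction $h/k$, fix integers $\hbar_j$ with $\hbar_jm_jh/d_j\equiv-1\pmod{k/d_j}$, and set
$$v_j:=\frac{r_j(d_j+\hbar_jm_jh)}{m_jk},\qquad \theta_j:=\frac{r_jh}{k}+\frac{r_jd_j}{m_jk}(2\lambda_j^*-1)+\frac{\hbar_jd_j}{k}(\lambda_j^2-\lambda_j).$$
The constants in the formula are
\begin{gather*}
\omega_{h,k}:=\exp\Bigg(-\pi i\sum_{j=1}^J\delta_j\,s\Big(\frac{m_jh}{d_j},\frac{k}{d_j}\Big)\Bigg),\qquad D_{h,k}:=\exp\Bigg(\pi i\sum_{j=1}^J\delta_j\theta_j\Bigg),\\
\Pi_{h,k}:=\prod_{j:\,\lambda_j^*=0}\big(1-\e(v_j)\big)^{\delta_j},\qquad C_{h,k}:=i^{\sum_j\delta_j}(-1)^{\sum_j\delta_j\lambda_j}\,\omega_{h,k}^2D_{h,k}\Pi_{h,k}.
\end{gather*}
We shall see in Section \ref{sec:trans} that $\e(v_j)\ne1$ whenever $\lambda_j^*=0$.

\begin{theorem}[Chern]\label{th:main}
Suppose that
\begin{equation}\label{eq:hyp}
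\mu(\vk,\ell)\ge\frac{\Delta(\vk,\ell)}{24}\qquad\text{whenever } 0\le\vk<\ell\le L.
\end{equation}
Let $n>-\Omega/24$ be a positive integer, and put $N^\star:=\big\lfloor\sqrt{2\pi(n+\Omega/24)}\big\rfloor$. Then
\begin{multline}\label{eq:main}
g(n)=\sum_{\substack{0\le h<k\le N^\star\\ \gcd(h,k)=1\\ \Delta(h,k)>0}}C_{h,k}\,\e\Big(-\frac{nh}{k}\Big)\,\frac{2\pi}{k}\left(\frac{24n+\Omega}{\Delta(h,k)}\right)^{-\frac12}\\
\times I_{-1}\Big(\frac{\pi}{6k}\sqrt{\Delta(h,k)(24n+\Omega)}\Big)+O(1).
\end{multline}
\end{theorem}

\begin{remark}\label{rmk:classes}
Each $(h,k)$ determines one pair $(\vk,\ell)$ with $0\le\vk<\ell\le L$, $k\equiv\ell\pmod L$ and $h\equiv\vk\pmod\ell$. Since $d_j=\gcd(m_j,\ell)$ divides $\ell$, the two pairs have the same $d_j$ and $\lambda_j^*$, and hence the same $\Delta$ and $\mu$. Therefore $\Delta(h,k)\ll1$, and \eqref{eq:hyp} gives $\mu(h,k)\ge\Delta(h,k)/24$ for all $(h,k)$. Grouping the terms of \eqref{eq:main} by $(\vk,\ell)$ gives the formula exactly as it is displayed in \cite{Che2021}.
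\end{remark}

\section{An application of the main result}

We illustrate the notation with an example from \cite{Che2021}, which is not needed for the proof. Take $G(q)=(q,q^4;q^5)_\infty/(q^2,q^3;q^5)_\infty$, so that $\Omega=24/5$. Here $\Delta(h,k)>0$ exactly when $5\mid k$ and $h\equiv\pm2\pmod5$. In that case $\Delta(h,k)=24/5$ and $\mu(h,k)=1$, so \eqref{eq:hyp} holds. The terms with $k=5$ dominate, and $C_{2,5}=\overline{C_{3,5}}=e^{-3\pi i/25}$. Thus
$$g(n)\sim\frac{4\pi}{5\sqrt{5n+1}}\cos\Big(\frac{4\pi n}{5}+\frac{3\pi}{25}\Big)I_{-1}\Big(\frac{4\pi}{25}\sqrt{5n+1}\Big).$$
As $I_{-1}(x)\sim e^x/\sqrt{2\pi x}$, this is the formula of Richmond and Szekeres \cite{RS1978}.

\section{Eta, theta and Siegel functions}

For $\Im\tau>0$, $q=\e(\tau)$ and $z\in\mathbb C$, let
$$\eta(\tau):=\e\Big(\frac{\tau}{24}\Big)(q;q)_\infty,\qquad\vartheta(z;\tau):=\sum_{p\in\mathbb Z+\frac12}\e\Big(\frac{p^2\tau}{2}+p\Big(z+\frac12\Big)\Big).$$
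We quote two classical facts; see \cite[Chapters 9 and 10]{Rad1973}. The first is Jacobi's triple product identity,
\begin{equation}\label{eq:triple}
\frac{\vartheta(z;\tau)}{\eta(\tau)}=-i\,\e\Big(\frac{\tau}{12}-\frac z2\Big)\big(\e(z),\e(\tau-z);q\big)_\infty.
\end{equation}
The second is the quotient of the transformation laws of $\vartheta$ and $\eta$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ with $c>0$, and $\gamma\tau:=(a\tau+b)/(c\tau+d)$, it reads
\begin{equation}\label{eq:theta}
\frac{\vartheta\big(\frac{z}{c\tau+d};\gamma\tau\big)}{\eta(\gamma\tau)}=\varepsilon(\gamma)\,\e\Big(\frac{cz^2}{2(c\tau+d)}\Big)\frac{\vartheta(z;\tau)}{\eta(\tau)},
\end{equation}
where $\varepsilon(\gamma):=-i\,\e\big(\frac{a+d}{12c}-s(d,c)\big)$.

For real $u$ and $v$, define the Siegel function
$$S(u,v;\tau):=i\,\e\Big(\frac{u(u\tau+v)}{2}\Big)\frac{\vartheta(u\tau+v;\tau)}{\eta(\tau)}.$$
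By \eqref{eq:triple},
\begin{equation}\label{eq:S}
S(u,v;\tau)=\e\Big(\frac{B(u)\tau+v(u-1)}{2}\Big)\big(\e(u\tau+v),\e((1-u)\tau-v);q\big)_\infty.
\end{equation}

\begin{lemma}\label{le:siegel}
For $\gamma$ as above and $\lambda\in\mathbb Z$,
$$S(u,v;\gamma\tau)=\varepsilon(\gamma)S\big((u,v)\gamma;\tau\big),\qquad S(u-\lambda,v;\tau)=(-1)^\lambda\e\Big(\frac{\lambda v}{2}\Big)S(u,v;\tau).$$
\end{lemma}

\begin{proof}
Let $(u',v')=(u,v)\gamma$ and $z=u'\tau+v'$. Then $u\gamma\tau+v=z/(c\tau+d)$ and $u+cz=u'(c\tau+d)$, so \eqref{eq:theta} gives the first identity. Replacing $u$ by $u+1$ in \eqref{eq:S} multiplies the exponential by $\e(u\tau+v/2)$ and the infinite product by $-\e(-u\tau-v)$. This gives the second.
\end{proof}

\section{A transformation formula}\label{sec:trans}

To a fraction $h/k$ we attach the variables
\begin{equation}\label{eq:t}
w:=\tau-\frac hk,\qquad t:=-\frac1{k^2w},\qquad\text{so that}\qquad \Im t=\frac{\Im\tau}{|k\tau-h|^2}.
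\end{equation}
We abbreviate $\Delta=\Delta(h,k)$ and $\mu=\mu(h,k)$.

\begin{proposition}\label{pr:trans}
Uniformly over all fractions $h/k$, we have $C_{h,k}\ll1$ and, for $\Im t\ge\frac12$,
$$G(\e(\tau))=C_{h,k}\,\e\Big(-\frac{\Omega w+\Delta t}{24}\Big)\Big(1+O\big(e^{-2\pi\mu\Im t}\big)\Big).$$
\end{proposition}

\begin{proof}
Consider one factor of $G$ and drop the index $j$. Write $m=dm'$, $k=dk'$ and $\hbar m'h+1=bk'$. Then $v=rb/m$, and the matrix
$$\gamma:=\begin{pmatrix}\hbar&-b\\k'&-m'h\end{pmatrix}\in SL_2(\mathbb Z)$$
satisfies
\begin{equation}\label{eq:gamma}
(\lambda^*-\lambda,v)\gamma=\Big(\frac rm,0\Big),\qquad \tau':=\gamma(m\tau)=\frac{\hbar}{k'}+\frac{d^2}{m}t.
\end{equation}
Lemma \ref{le:siegel}, formula \eqref{eq:S} and the oddness of $s(\,\cdot\,,k')$ give
\begin{align*}
S\Big(\frac rm,0;m\tau\Big)&=\varepsilon(\gamma)^{-1}(-1)^\lambda\e\Big(\frac{\lambda v}{2}\Big)S(\lambda^*,v;\tau')\\
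&=i(-1)^\lambda\,\e\Big(\frac\Theta2-s(m'h,k')+\frac{d^2}{2m}B(\lambda^*)t\Big)P,
\end{align*}
where
\begin{align*}
P&:=\big(\e(\lambda^*\tau'+v),\e((1-\lambda^*)\tau'-v);\e(\tau')\big)_\infty,\\
\Theta&:=\frac{m'h-\hbar}{6k'}+\frac{\hbar}{k'}B(\lambda^*)+v(\lambda+\lambda^*-1).
\end{align*}
Substituting $v=(\lambda-\lambda^*)\hbar/k'+rd/(mk)$, we find
$$\Theta=\frac{mh}{6k}+\frac{\hbar}{k'}(\lambda^2-\lambda)+\frac{rd}{mk}\Big(\frac{rh}{d}+2\lambda^*-1\Big)=\theta+mB\Big(\frac rm\Big)\frac hk.$$
On the other hand, $S(\frac rm,0;m\tau)=\e\big(\frac m2B(\frac rm)\tau\big)(q^r,q^{m-r};q^m)_\infty$ by \eqref{eq:S}. Hence
\begin{multline}\label{eq:one}
(q^r,q^{m-r};q^m)_\infty=i(-1)^\lambda\,\e\Big(\frac\theta2-s(m'h,k')\Big)\\
\times\e\Big(-\frac m2B\Big(\frac rm\Big)w+\frac{d^2}{2m}B(\lambda^*)t\Big)P.
\end{multline}

If $\lambda^*=0$, then $P$ contains the constant factor $1-\e(v)$. In this case $v\notin\mathbb Z$, since otherwise \eqref{eq:gamma} would make $r/m$ an integer. So $\e(v)$ is an $m$-th root of unity other than $1$. Thus $\Pi_{h,k}$ is well defined and takes finitely many values, and $|C_{h,k}|=|\Pi_{h,k}|\ll1$.

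Every other factor of $P$ has the form $1-\zeta\,\e(\alpha t)$ with $|\zeta|=1$. The exponents $\alpha$ run through two arithmetic progressions with difference $d^2/m\ge1/L$ and with first terms at least $\Upsilon(\lambda^*)d^2/m\ge\mu$. Also $\mu\ge1/L$, because each $d_j\lambda_j^*$ is an integer. For $\Im t\ge\frac12$, we therefore have $|\e(\alpha t)|\le e^{-\pi/L}<1$ and
$$\sum\big|\log\big(1-\zeta\,\e(\alpha t)\big)\big|\ll e^{-2\pi\mu\Im t}\sum_{p\ge0}e^{-\pi p/L}\ll e^{-2\pi\mu\Im t}.$$
So the product of these factors, raised to the power $\delta$, is $1+O(e^{-2\pi\mu\Im t})$. Now raise \eqref{eq:one} to the power $\delta$ and multiply over $j$.
\end{proof}

\section{Some auxiliary results}

\subsection{Chords and circles}\label{sec:chords}

Let $N>1$ be real, and let $\Lambda$ be the line $\Im\tau=N^{-2}$. For a fraction $h/k$ with $k\le N$, the circle
$$|k\tau-h|=\frac1N$$
has center $h/k$ and radius $1/(kN)\ge N^{-2}$, so it meets $\Lambda$. Let $\xi_{h,k}$ be the open chord that it cuts from $\Lambda$, directed from left to right; this chord is empty if $k=N$. Let $\sigma_{h,k}$ be the part of the circle on or below $\Lambda$, directed clockwise. Then $\xi_{h,k}+\sigma_{h,k}$ is a loop winding once clockwise around $h/k$. From \eqref{eq:t} we read off
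\begin{equation}\label{eq:heights}
\Im t>1\ \text{ on }\xi_{h,k},\qquad \Im t=N^2\,\Im\tau\le1\ \text{ on }\sigma_{h,k}.
\end{equation}

\begin{lemma}\label{le:chords}
The chords are pairwise disjoint. If $\tau\in\Lambda$ lies on no chord, then $\frac12\le\Im t\le1$ for some fraction $h/k$.
\end{lemma}

\begin{proof}
A point $\tau$ on the chords of two different fractions $h_1/k_1$ and $h_2/k_2$ would give
$$N^{-2}\le|h_1k_2-h_2k_1|\,\Im\tau=\big|\Im\big((k_1\tau-h_1)(k_2\bar\tau-h_2)\big)\big|<N^{-2}.$$
Next, for any $\tau\in\Lambda$, Dirichlet's approximation theorem provides a fraction with $k\le N$ and $|k\Re\tau-h|\le1/N$. Then $|k\tau-h|^2\le2N^{-2}$. If $\tau\notin\xi_{h,k}$, we also have $|k\tau-h|^2\ge N^{-2}$, and \eqref{eq:t} gives the claim.
\end{proof}

\subsection{A residue}

\begin{lemma}\label{le:residue}
Let $\beta,\nu>0$. Along a loop winding once clockwise around $0$,
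$$\oint\e\Big(-\nu w+\frac{\beta}{k^2w}\Big)\,dw=\frac{2\pi}{k}\sqrt{\frac\beta\nu}\;I_{-1}\Big(\frac{4\pi}{k}\sqrt{\beta\nu}\Big).$$
\end{lemma}

\begin{proof}
Multiply the two exponential series and take the coefficient of $w^{-1}$. The integral equals
$$-2\pi i\sum_{p\ge0}\frac{(-2\pi i\nu)^p(2\pi i\beta/k^2)^{p+1}}{p!\,(p+1)!}=\frac{4\pi^2\beta}{k^2}\sum_{p\ge0}\frac{(4\pi^2\beta\nu/k^2)^p}{p!\,(p+1)!},$$
which is the stated value.
\end{proof}

\section{Proof of the main result}

Put $\nu:=n+\Omega/24>0$ and $N:=\sqrt{2\pi\nu}$, so that $N^\star=\lfloor N\rfloor$. At most one $n$ has $N\le1$, and it is absorbed by the implied constant. We therefore assume $N>1$ and use the notation of Section \ref{sec:chords}. Cauchy's formula reads
$$g(n)=\int_{\Lambda/\mathbb Z}f(\tau)\,d\tau,\qquad f(\tau):=G(\e(\tau))\,\e(-n\tau).$$
For each fraction $h/k$, define a holomorphic function on $\mathbb C\setminus\{h/k\}$ by
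$$M_{h,k}(\tau):=\begin{cases}C_{h,k}\,\e(-nh/k)\,\e(-\nu w-\Delta t/24)&\text{if }\Delta>0,\\ 0&\text{if }\Delta\le0.\end{cases}$$

On and below $\Lambda$ we have $|\e(-\nu w)|\le e^{2\pi\nu/N^2}=e$. Also $|\e(-\Delta t/24)|=e^{\pi\Delta\Im t/12}$. Since $C_{h,k}\ll1$ and $\Delta\ll1$, it follows that
\begin{equation}\label{eq:A}
M_{h,k}(\tau)\ll1\qquad\text{if $\Im\tau\le N^{-2}$ and $\Im t\le1$}.
\end{equation}
Moreover,
\begin{equation}\label{eq:B}
f(\tau)-M_{h,k}(\tau)\ll1\qquad\text{if $\tau\in\Lambda$ and $\Im t\ge\tfrac12$}.
\end{equation}
Indeed, Proposition \ref{pr:trans} shows that this difference is $O(e^{\pi\Delta\Im t/12})$ if $\Delta\le0$, and $O(e^{2\pi(\Delta/24-\mu)\Im t})$ if $\Delta>0$. In the second case, $\Delta/24\le\mu$ by Remark \ref{rmk:classes}.

\smallskip
\noindent\emph{Minor arcs.} At a point of $\Lambda$ on no chord, Lemma \ref{le:chords} provides a fraction for which both \eqref{eq:A} and \eqref{eq:B} apply. Hence $f\ll1$ there.

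\smallskip
\noindent\emph{Major arcs.} By \eqref{eq:heights}, \eqref{eq:A} and \eqref{eq:B}, we have $f=M_{h,k}+O(1)$ on $\xi_{h,k}$ and $M_{h,k}\ll1$ on $\sigma_{h,k}$.

\smallskip
Now let $h/k$ run over the fractions with $0\le h<k\le N^\star$. Since $\xi_{h+k,k}=\xi_{h,k}+1$, their chords represent every chord exactly once modulo $\mathbb Z$. By Lemma \ref{le:chords}, they form disjoint arcs of $\Lambda/\mathbb Z$, which has length $1$. The corresponding $\sigma_{h,k}$ have total length at most
$$\sum_{1\le k\le N}k\cdot\frac{2\pi}{kN}\le2\pi.$$
Consequently,
$$g(n)=\sum_{h/k}\int_{\xi_{h,k}}M_{h,k}(\tau)\,d\tau+O(1)=\sum_{h/k}\oint_{\xi_{h,k}+\sigma_{h,k}}M_{h,k}(\tau)\,d\tau+O(1).$$
Lemma \ref{le:residue} with $\beta=\Delta(h,k)/24$ identifies the last sum with the sum in \eqref{eq:main}. This proves Theorem \ref{th:main}.\qed

\end{document}
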